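\documentclass[10pt]{llncs}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{On the isomorphism problem for leaf powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Leaf powers are the graphs that record which leaves of an evolutionary tree are close to each other. They contain the rooted directed path graphs, whose isomorphism problem is in P, and they are contained in the strongly chordal graphs, whose isomorphism problem is GI-complete. One may hope that the underlying tree makes two leaf powers easy to compare.

We show that it does not. Isomorphism is GI-complete on split leaf powers, even when leaf roots of pathwidth two are supplied, whereas pathwidth one gives a polynomial case. The same construction shows that every finite group is the automorphism group of a leaf power, and that the Weisfeiler--Leman dimension is $\Theta(k)$ for $k$-leaf powers and $\Theta(n)$ for leaf powers on at most $n$ vertices. We also prove that isomorphism is GI-complete on graphs of linear mim-width one, the smallest nontrivial value of this parameter.
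\end{abstract}

\section{Introduction}

When distances between species are too noisy to be used as numbers, one can still record which pairs of species are similar. The resulting graph should be explained by an evolutionary tree. Nishimura, Ragde and Thilikos~\cite{NRT} formalized this as follows: a graph $G$ is a \emph{$k$-leaf power} if its vertices are the leaves of a tree, called a \emph{leaf root}, in which two leaves are at distance at most $k$ exactly when they are adjacent in $G$. A \emph{leaf power} is a $k$-leaf power for some $k$.

Much of the work on this class asks how much structure the tree imposes on the graph. Every rooted directed path graph is a leaf power, and every leaf power is strongly chordal~\cite{BHMW}. Nevries and Rosenke~\cite{NR} found seven strongly chordal graphs that are not leaf powers, and Lafond~\cite{L17} found infinitely many minimal ones by means of incompatible quartets. Recognition is polynomial for each fixed $k$~\cite{L23} and for roots that are weighted caterpillars~\cite{BHTV}. It is NP-complete in general, by a recent theorem of Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN}. Once a root is known, however, it is a powerful tool. It gives a decomposition of \emph{mim-width} one~\cite{JKST}, on which many NP-hard problems can be solved in polynomial time.

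The isomorphism problem is a classical test of whether a graph class has a usable structure, and leaf powers lie in a gap left by the known results. Isomorphism is polynomial for interval graphs~\cite{LB} and rooted directed path graphs~\cite{BPT}. It is also polynomial for $k$-leaf powers with $k$ fixed, since these have bounded rank-width~\cite{GS,GN}. On the other side, Uehara, Toda and Nagoya~\cite{UTN} proved that it is GI-complete for strongly chordal graphs, that is, as hard as for arbitrary graphs. There is a similar gap for mim-width. Interval and permutation graphs have linear mim-width one~\cite{BV} and polynomial isomorphism tests~\cite{LB,Col}. Trapezoid graphs have linear mim-width at most two~\cite{BV} and are GI-complete~\cite{Tak}. To our knowledge, the complexity was unknown for leaf powers, for mim-width one and for linear mim-width one.

In this paper, we show that all three cases are GI-complete. Our main construction encodes an arbitrary graph in a split leaf power with the same automorphism group. It also produces a leaf root, so the hardness does not come from the difficulty of finding the tree. This root can be chosen of pathwidth two, and we observe that pathwidth one reduces to a known polynomial case. The encoding has linear size on the graphs of Cai, F\"urer and Immerman~\cite{CFI}. Hence the Weisfeiler--Leman algorithm needs linear dimension on leaf powers, as it does on general graphs, and the $O(k)$ bound for $k$-leaf powers that follows from Grohe and Neuen~\cite{GN} is tight.

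As in~\cite{UTN}, we replace edges by paths and add many edges to destroy the long induced cycles. The new difficulty is that a leaf root must obey the quartet constraints of~\cite{L17}, which prevent a tree from grouping the same objects in two unrelated ways. We overcome it with long paths arranged in levels. At each level, a single path can jump to another part of the tree, and the graph does not reveal which one did. The root thus depends on an arbitrary ordering of the edges, while the graph does not.

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:encoding} the encoding. We derive its consequences for isomorphism in Section~\ref{sec:hard}, and treat linear mim-width one in Section~\ref{sec:mim}.

\section{Preliminary notions}\label{sec:prelim}

Graphs are finite and simple, and $[m]=\{1,\ldots,m\}$. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set. A vertex is \emph{simplicial} if its neighbors form a clique. The isomorphism problem of a class is \emph{GI-complete} if the isomorphism problem of arbitrary graphs reduces to it in polynomial time.

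We allow positive integer weights on the edges of a leaf root. This does not change the class of $k$-leaf powers, since weighted edges can be subdivided. We call $k$ the \emph{threshold} of the root. The pathwidth of a root always refers to the weighted tree, before subdivision. A tree has pathwidth at most one if and only if it is a \emph{caterpillar}, meaning that its inner vertices form a path. It has pathwidth at most two if deleting some path leaves only caterpillars.

Our roots are built from balls in a tree. This description of leaf powers goes back to the neighborhood subtree tolerance graphs of~\cite{BD}; see also~\cite{BHMW}.

\begin{lemma}\label{lem:balls}
Let $S$ be a tree. Suppose that each vertex $x$ of a graph $G$ has a center $z_x\in V(S)$ and an integer radius $0\le r_x<K$, such that distinct $x,y$ are adjacent if and only if $d_S(z_x,z_y)\le r_x+r_y$. Attach each $x$ to $z_x$ by an edge of weight $K-r_x$, and repeatedly delete the leaves that are not in $V(G)$. The result is a leaf root of $G$ with threshold $2K$.
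\end{lemma}

\begin{proof}
The distance between the leaves $x$ and $y$ is $2K+d_S(z_x,z_y)-r_x-r_y$.
\qed
\end{proof}

A \emph{colored graph} is a graph $H$ with a surjective map $c:V(H)\to[q]$ that gives distinct colors to adjacent vertices. Isomorphisms of colored graphs must preserve colors. For $a<b$, the \emph{edge class} $E_{ab}$ is the set of edges between colors $a$ and $b$. We call $H$ \emph{admissible} if its minimum degree is at least two, every color is used at least twice, and no edge class has exactly one edge.

For a graph $F$ of minimum degree at least two, let $F^*$ be obtained by subdividing each edge once, with color $1$ on the old vertices and color $2$ on the new ones. Then $F^*$ is admissible, and the isomorphisms $F_1\to F_2$ correspond to the isomorphisms $F_1^*\to F_2^*$. Adding three universal vertices to two graphs does not change whether they are isomorphic. We therefore have the following.

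\begin{lemma}\label{lem:source}
Isomorphism of admissible graphs with two colors is GI-complete.
\end{lemma}

\section{Encoding a graph in a leaf power}\label{sec:encoding}

Let $H$ be an admissible graph with $q$ colors. We construct an uncolored split graph $\Lambda(H)$. The vertices of its independent set are called \emph{points}, and those of its clique are called \emph{balls}.

Every point and every ball has a \emph{level}. There is a level $\langle a\rangle$ for each color $a$, and a level $\langle a,b,j\rangle$ for all $a<b$ and $1\le j\le |E_{ab}|$. We order the levels lexicographically, with $\langle a\rangle$ before every $\langle a,b,j\rangle$. We then identify them with $1,\ldots,N$, where $N=q+|E(H)|$.

Let $e=uv$ be an edge with $c(u)=a<b=c(v)$, and let $m=|E_{ab}|$. We create points $p(e,0),p(e,1),\ldots,p(e,m+1)$, whose levels are, in this order,
\[
\langle a\rangle<\langle a,b,1\rangle<\cdots<\langle a,b,m\rangle<\langle b\rangle .
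\]
We call $p(e,0)$ the \emph{end of $e$ at $u$}, and $p(e,m+1)$ the \emph{end of $e$ at $v$}. There are two kinds of balls, and each ball has a set of \emph{private} points.
\begin{itemize}
\item For each $v\in V(H)$, there is a \emph{vertex ball} $\beta(v)$ of level $\langle c(v)\rangle$. Its private points are all the ends at $v$.
\item For each edge $e$ as above and each $0\le j\le m$, there is a \emph{link} $\lambda(e,j)$, which has the level of $p(e,j)$. Its private points are $p(e,j)$ and $p(e,j+1)$.
\end{itemize}
A ball is adjacent to its private points, to all points of strictly smaller level, and to no other point. This completes the definition. The number of vertices of $\Lambda(H)$ is
\begin{equation}\label{eq:size}
|V(H)|+\sum_{a<b}|E_{ab}|\,(2|E_{ab}|+3).
\end{equation}

\begin{lemma}\label{lem:iso}
Let $H$ and $H'$ be admissible. Every isomorphism $\Lambda(H)\to\Lambda(H')$ maps vertex balls to vertex balls and induces an isomorphism $H\to H'$. Every isomorphism $H\to H'$ is induced in this way exactly once.
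\end{lemma}

\begin{proof}
We show that all parts of the construction can be recovered from the abstract graph $\Lambda(H)$. Each ball has at least two private points, so the points are exactly the simplicial vertices. Each point is private to exactly two balls, and their levels do not exceed its own. A point of level $\ell$ thus has degree two plus the number of balls of level greater than $\ell$. Every level contains a point and a ball, so sorting the points by decreasing degree recovers their levels.

Each ball misses some point of its own level. For a vertex ball, this holds because its color is used twice. For a link, it holds because every level has at least two points. Hence the level of a ball is the first level in which it misses a point, and its private points are its neighboring points in that level or a later one. The vertex balls are the balls whose private points all have the same level. Their levels, in increasing order, give the colors.

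Finally, join each ball to its private points only. The resulting graph is a subdivision of $H$, in which the edge $e=uv$ is replaced by the path
\[
\beta(u),\,p(e,0),\,\lambda(e,0),\,p(e,1),\,\ldots,\,\lambda(e,m),\,p(e,m+1),\,\beta(v).
\]
An isomorphism $\Lambda(H)\to\Lambda(H')$ preserves all of this. It therefore induces an isomorphism $H\to H'$, and is determined by it. Conversely, the definition of $\Lambda(H)$ uses only the colors and incidences of $H$, so every isomorphism $H\to H'$ extends.
\qed
\end{proof}

Before building a leaf root, let us explain why the paths are so long. Suppose that two balls are adjacent to the points $x,y$ and $x',y'$ respectively, and that each misses both points of the other pair. Then the $x$--$y$ path and the $x'$--$y'$ path are disjoint in every leaf root~\cite[Section 3]{L17}. So, for a given color, the ends at different vertices must span disjoint subtrees. The edges of $E_{ab}$ are thus grouped by their endpoint of color $a$ at level $\langle a\rangle$, and by their endpoint of color $b$ at level $\langle b\rangle$. In between, the links of a common level must follow disjoint paths. We use the $|E_{ab}|$ intermediate levels to move the edges from one grouping to the other, one at a time.

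\begin{lemma}\label{lem:root}
Let $R$ be any tree on the vertex set $V(H)$, and let $D\ge2$ be an even integer that is at least the diameter of $R$. Then $\Lambda(H)$ has a leaf root with threshold $8DN+2$. If $R$ is a path, this root has pathwidth at most two.
\end{lemma}

\begin{proof}
For each edge $e$ of $H$ and each endpoint $v$ of $e$, attach to the vertex $v$ of $R$ a new path with $4DN$ edges, called the \emph{leg} $(e,v)$. Let $S$ be the resulting tree. The \emph{height} of a vertex of $S$ is its distance to $R$. We assign centers and radii as required by Lemma~\ref{lem:balls}.

Number the edges of each class $E_{ab}$ arbitrarily from $1$ to $|E_{ab}|$, and let $\iota(e)$ be the number of $e$. Let $e=uv$ with $c(u)<c(v)$. The point $p(e,j)$ is placed on the leg $(e,u)$ if $j\le\iota(e)$, and on the leg $(e,v)$ otherwise. We call $p(e,\iota(e))$ a \emph{low} point. A point of level $\ell$ is placed at height $4D\ell-2D$ if it is low, and at height $4D\ell$ if not. Note that:
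\begin{itemize}
\item each level has at most one low point, and the levels $\langle a\rangle$ have none;
\item the end of $e$ at a vertex $w$ lies on the leg $(e,w)$;
\item the points on one leg come from one edge $e$, and their heights strictly increase with $j$.
\end{itemize}
Points get radius $0$. Their positions are distinct, so they are pairwise non-adjacent, as required. A ball \emph{covers} the vertices of $S$ whose distance to its center is at most its radius. We now make each ball cover exactly the points adjacent to it.

\smallskip\noindent\emph{Vertex balls.}
Let $\beta(v)$ have level $\ell$. We give it center $v$ and radius $4D\ell$. A point of smaller level is at distance at most $4D(\ell-1)+D$ from $v$, and is covered. A point of greater level has height at least $4D\ell+2D$, and is not covered. A point of level $\ell$ is an end and has height $4D\ell$. It is covered if and only if its leg is attached to $v$, that is, if and only if it is private to $\beta(v)$.

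\smallskip\noindent\emph{Links.}
Let $\lambda(e,j)$ have level $\ell$. Let $P$ be the leg of $p(e,j+1)$, and let $h'\ge4D\ell+2D$ be the height of this point. Put
\[
\rho=\begin{cases}4D\ell-D&\text{if } j=\iota(e),\\ 4D\ell-3D&\text{otherwise,}\end{cases}
\qquad\qquad t=\frac{h'-\rho}{2}.
\]
Since $D$ is even, $t$ is an integer, and $0<t<h'$. The center of the link is the vertex of $P$ at height $t$, and its radius is $t+\rho$.

On $P$, the link covers exactly the heights up to $2t+\rho=h'$. So it covers a point $p(e,i)$ of $P$ if and only if $i\le j+1$. These are precisely the points of $P$ that are private to the link or have level smaller than $\ell$.

Now let $x$ be a point of height $h$ on another leg. Let $d\le D$ be the distance in $R$ between the vertices to which the two legs are attached. Then $x$ is covered if and only if $h+d\le\rho$. If $x$ has level smaller than $\ell$, then $h+d\le4D\ell-3D\le\rho$, so $x$ is covered. Suppose that $x$ has level at least $\ell$.
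\begin{itemize}
\item If $j\ne\iota(e)$, then both private points lie on $P$, so $x$ is not private. As $h\ge4D\ell-2D>\rho$, it is not covered.
\item If $j=\iota(e)$, then the only private point outside $P$ is $p(e,j)$, the low point of level $\ell$. It is covered, since it satisfies $h+d\le4D\ell-D=\rho$. Every other choice of $x$ has $h\ge4D\ell>\rho$, and is not covered.
\end{itemize}

Thus all adjacencies between balls and points are correct. Every ball covers all of $R$, because vertex balls have radius at least $4D$ and links have $\rho\ge D$. So any two balls are adjacent. All radii are at most $4DN$, and Lemma~\ref{lem:balls} applies with $K=4DN+1$.

Finally, deleting $R$ from the root leaves only isolated vertices and subpaths of legs with leaves attached. These are caterpillars, which gives the bound on the pathwidth when $R$ is a path.
\qed
\end{proof}

\section{Hardness of isomorphism for leaf powers}\label{sec:hard}

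\begin{theorem}\label{thm:main}
Isomorphism is GI-complete on split leaf powers. This remains true if each input graph is given with a leaf root of pathwidth at most two and of polynomially bounded threshold.
\end{theorem}

\begin{proof}
We reduce from the problem of Lemma~\ref{lem:source}. Given $H$ and $H'$, we compute $\Lambda(H)$ and $\Lambda(H')$ in polynomial time, along with the roots of Lemma~\ref{lem:root} for paths $R$. By Lemma~\ref{lem:iso}, these graphs are isomorphic if and only if $H$ and $H'$ are.
\qed
\end{proof}

Interval graphs have the same automorphism groups as trees (see~\cite{KZ}). Leaf powers are subject to no such restriction.

\begin{corollary}
Every finite group is the automorphism group of a split leaf power.
\end{corollary}

\begin{proof}
By Frucht's theorem~\cite{Fru}, every finite group is the automorphism group of a cubic graph $F$. By Lemma~\ref{lem:iso}, $\Lambda(F^*)$ has the same group.
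\qed
\end{proof}

We next show that the pathwidth in Theorem~\ref{thm:main} cannot be lowered, unless graph isomorphism is in P. We use Eschen's theorem that isomorphism is polynomial for circular-arc graphs whose vertices can be covered by two cliques~\cite{Esc} (see also~\cite{CLM}). The signed intervals in the proof are the usual description of these leaf powers as co-threshold tolerance graphs~\cite{BHTV}.

\begin{proposition}
Isomorphism can be decided in polynomial time for leaf powers that have a leaf root of pathwidth one.
\end{proposition}

\begin{proof}
Let $G$ be such a graph. Let $I(G)$ be the bipartite incidence graph between the non-simplicial vertices of $G$ and its maximal cliques, and label each clique by its number of simplicial vertices. A simplicial vertex lies in exactly one maximal clique, so $I(G)$, with its sides and labels, determines $G$. As $G$ is chordal, $I(G)$ can be computed in polynomial time.

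We claim that the complement of $I(G)$ is a circular-arc graph. Take a caterpillar root with threshold $k$, in which the leaf $v$ is attached at position $x_v$ of the inner path by an edge of weight $w_v$. Put $l_v=x_v+w_v-k/2$ and $r_v=x_v-w_v+k/2$. Distinct $u,v$ are adjacent if and only if $l_u\le r_v$ and $l_v\le r_u$. If $r_v<l_v$, then every neighbor $u$ of $v$ has $l_u\le r_v<l_v\le r_u$, so $v$ is simplicial.

For each maximal clique $C$ there are numbers $s_C,t_C$ such that a non-simplicial vertex $u$ is in $C$ if and only if $l_u\le s_C$ and $r_u\ge t_C$. Indeed, if $C$ contains a vertex $v$ with $r_v<l_v$, take $s_C=r_v$ and $t_C=l_v$. Otherwise the intervals $[l_v,r_v]$ with $v\in C$ have a common point, and we take it for both numbers.

Give both sides of a circle real coordinates that increase from the north pole to the south pole. Represent $u$ by the arc through the north pole that has the coordinates up to $l_u$ on the east side and up to $-r_u$ on the west side. Represent $C$ by the arc through the south pole that has the coordinates greater than $s_C$ on the east side and greater than $-t_C$ on the west side. These two arcs meet if and only if $u\notin C$. This proves the claim, and the two poles give a cover by two cliques.

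It remains to remove the labels. Group the vertices of $I(G)$ that have equal neighborhoods. Each group lies in one side, since a non-simplicial vertex is never isolated in $I(G)$. The \emph{type} of a group consists of its side, its size and its multiset of labels. Number the types occurring in the two inputs $1,2,\ldots$, and replace each group of type $i$ by $i$ copies of one of its members. The two new graphs are isomorphic if and only if the labeled ones are. Their complements are still circular-arc graphs covered by two cliques, so Eschen's algorithm applies.
\qed
\end{proof}

Theorem~\ref{thm:main} is a relative statement. The encoding also gives an unconditional lower bound for the Weisfeiler--Leman (WL) algorithm. The \emph{WL dimension} of a class is the least $t$ such that the $t$-dimensional algorithm distinguishes each member of the class from every graph not isomorphic to it.

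We use the \emph{bijective game} on graphs $G,G'$ with $p$ pairs of pebbles. In each round, Spoiler lifts a pair of pebbles, Duplicator presents a bijection $f:V(G)\to V(G')$, and Spoiler places the pair on some $x$ and $f(x)$. We write $G\equiv_p G'$ if Duplicator can ensure that the pebbles always define an isomorphism between the (colored) subgraphs that they induce. The $t$-dimensional algorithm fails to distinguish $G$ from $G'$ if and only if $G\equiv_{t+1}G'$~\cite{CFI,Hel}.

\begin{lemma}\label{lem:game}
If $H$ and $H'$ are admissible and $H\equiv_{2p}H'$ with $p\ge1$, then $\Lambda(H)\equiv_p\Lambda(H')$.
\end{lemma}

\begin{proof}
The \emph{support} of $\beta(v)$ is the pair $(v,v)$. The support of $p(e,j)$ and of $\lambda(e,j)$ is $(u,v)$, where $e=uv$ and $c(u)<c(v)$. A vertex of $\Lambda(H)$ is determined by its support and its \emph{tag}, which records its kind and its index $j$, if any.

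For each pair of pebbles on $\Lambda(H)$ and $\Lambda(H')$, Duplicator keeps two pairs on the corresponding supports, in an auxiliary game on $H$ and $H'$. When Spoiler lifts a pair, she considers two consecutive auxiliary rounds played with its two associated pairs. Her strategy gives a bijection $f$ in the first round and, for each possible choice $u$, a bijection $f_u$ in the second. The map $(u,v)\mapsto(f(u),f_u(v))$ is a bijection $V(H)^2\to V(H')^2$. It preserves the colors of the two entries, and whether they are equal or adjacent. In particular, corresponding edge classes have equal sizes, so $\Lambda(H)$ and $\Lambda(H')$ have the same levels.

Duplicator presents the bijection that applies this map to supports and keeps the tags. After Spoiler's choice, she plays the two auxiliary rounds accordingly. Whether two vertices of $\Lambda(H)$ are equal or adjacent depends only on their tags, on the colors in their supports, and on the equalities between the entries of their supports. The auxiliary game preserves these colors and equalities, so Duplicator never loses.
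\qed
\end{proof}

\begin{theorem}\label{thm:wl}
The WL dimension of the class of $k$-leaf powers is $\Theta(k)$. The WL dimension of the class of leaf powers on at most $n$ vertices is $\Theta(n)$. Both lower bounds are attained by split graphs.
\end{theorem}

\begin{proof}
For every $p$, Cai, F\"urer and Immerman~\cite{CFI} construct non-isomorphic colored cubic graphs $H$ and $H'$ on $O(p)$ vertices with $H\equiv_{2p}H'$. Their colorings are proper, and every color class and nonempty edge class has size $2$ or $4$. So they are admissible. By Lemmas~\ref{lem:iso} and~\ref{lem:game}, the graphs $\Lambda(H)$ and $\Lambda(H')$ are not isomorphic and satisfy $\Lambda(H)\equiv_p\Lambda(H')$. By~(\ref{eq:size}), they have $O(p)$ vertices.

Applying Lemma~\ref{lem:root} to a star $R$ with $D=2$ gives roots with threshold $k_0=16N+2=O(p)$. The two graphs are then $k$-leaf powers for all $k\ge2k_0$. Indeed, doubling all weights gives a root for the thresholds $2k_0$ and $2k_0+1$, and adding one to the weight of each pendant edge raises the threshold by two. This proves both lower bounds.

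The upper bound $n$ holds for all graphs on at most $n$ vertices. For the other bound, we use the theorem of Grohe and Neuen~\cite{GN} that graphs of rank-width at most $r$ have WL dimension at most $3r+4$. It suffices to recall why a $k$-leaf power on at least three vertices has rank-width at most $k$.

Take a root $T$, suppress its vertices of degree two, and split those of degree greater than three. Each edge of the new tree defines a bipartition $(X,Y)$ of the leaves such that some inner vertex $z$ of $T$ lies on all paths from $X$ to $Y$. In the adjacency matrix between $X$ and $Y$, the row of $x$ depends only on $d_T(x,z)$, and it is zero if this distance is at least $k$. So the matrix has rank at most $k$.
\qed
\end{proof}

\section{Hardness of isomorphism for linear mim-width one}\label{sec:mim}

A \emph{layout} of a graph is a linear ordering of its vertices, and a \emph{cut} divides it into a prefix and a suffix. A layout has \emph{mim-width at most one} if, for every cut, the bipartite graph of the crossing edges has no induced matching of size two. Equivalently, the neighborhoods across the cut of the vertices on one side are nested by inclusion. Graphs with such a layout have \emph{linear mim-width} at most one.

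Theorem~\ref{thm:main} already covers mim-width one, where the cuts come from a tree~\cite{JKST}. In a layout, a jumping path has to pass over the others. We make this possible by letting it travel in the opposite direction, and by encoding some of its steps as missing edges.

Let $H$ be an admissible graph with two color classes $U$ and $W$, and let $m=|E(H)|$. Note that $m\ge4$. We define a split graph $\Gamma(H)$ in which every vertex has a level.
\begin{itemize}
\item The independent set consists of vertices $a_e^i,b_e^i$ of level $i$, for $e\in E(H)$ and $i\in[m+1]$, together with $W$ at level $m+2$.
\item The clique consists of vertices $g_e^i,h_e^i$ of level $i$, for $e\in E(H)$ and $i\in[m+1]$, together with $U$ at level $0$.
\end{itemize}
For $e=uw$ with $u\in U$, we write $h_e^0=u$ and $a_e^{m+2}=w$. First join every clique vertex to all independent vertices of strictly greater level. Then, for every $e$:
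\begin{itemize}
\item \emph{add} the pairs $a_e^ig_e^i$, $g_e^ib_e^i$ and $b_e^ih_e^i$, for $i\in[m+1]$;
\item \emph{remove} the pairs $h_e^ia_e^{i+1}$, for $0\le i\le m+1$.
\end{itemize}

\begin{theorem}\label{thm:mim}
Isomorphism is GI-complete on split graphs of linear mim-width one, even if layouts of mim-width one are given.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:source}, it suffices to show that $\Gamma(H)$ and $H$ determine each other up to isomorphism, and to construct a layout of $\Gamma(H)$. Isomorphic choices of $H$ clearly give isomorphic graphs.

\smallskip\noindent\emph{Recovering $H$.}
Every clique vertex has at least two independent neighbors, so the independent vertices are exactly the simplicial ones. Let $\sigma_i$ be the number of clique vertices of level less than $i$. Then $a_e^i$ has degree $\sigma_i$ and $b_e^i$ has degree $\sigma_i+2$, while $\sigma_{i+1}=\sigma_i+2m$ for $i\in[m+1]$. A vertex of $W$ has degree at least $\sigma_{m+1}+m$. Sorting the independent vertices by degree therefore reveals $m$, which is the size of the first group, and then all their levels.

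Similarly, let $\tau_i$ be the number of independent vertices of level greater than $i$. The numbers of independent neighbors of $h_e^i$ and $g_e^i$ are $\tau_i$ and $\tau_i+2$, and for a vertex of $U$ this number is at least $\tau_1+m$. As $\tau_{i-1}=\tau_i+2m$, the levels of the clique vertices are also determined.

The levels tell us which pairs were added or removed. These pairs form a subdivision of $H$, in which $e=uw$ is replaced by the path $u,a_e^1,g_e^1,b_e^1,h_e^1,a_e^2,\ldots,h_e^{m+1},w$. This recovers $H$.

\smallskip\noindent\emph{The layout.}
Fix a bijection $\iota:E(H)\to[m]$. The \emph{gadget} $(e,i)$ is the sequence $a_e^i,g_e^i,b_e^i,h_e^i$, except that we swap its last two vertices if $i=\iota(e)$, and its first two if $i=\iota(e)+1$. The \emph{early block} of $e$ lists the gadgets $(e,1),\ldots,(e,\iota(e))$. The \emph{late block} of $e$ lists the gadgets $(e,\iota(e)+1),\ldots,(e,m+1)$.

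The layout starts by listing, for each $w\in W$ in turn, the late blocks of the edges at $w$ followed by $w$. It then lists, for each $u\in U$ in turn, $u$ followed by the early blocks of the edges at $u$. Observe that $h_e^i$ precedes $a_e^{i+1}$ if and only if $i\ne\iota(e)$.

Fix a cut. Let $X$ be the set of clique vertices on one side, which may be either side, and let $Y$ be the set of independent vertices on the other side. An added or removed pair is \emph{active} if it joins $X$ to $Y$. We claim the following.
\begin{enumerate}
\item[(i)] No vertex is in both an active added pair and an active removed pair.
\item[(ii)] The active added pairs have a common vertex.
\item[(iii)] For each $i$, the active removed pairs of the form $h_e^ia_e^{i+1}$ have a common vertex.
\end{enumerate}
The only vertices that lie in pairs of both kinds are the $a_e^i$ and $h_e^i$ with $i\in[m+1]$. By the swaps and the observation above, $a_e^i$ lies between $h_e^{i-1}$ and $g_e^i$, and $h_e^i$ lies between $b_e^i$ and $a_e^{i+1}$. No cut separates such a vertex from both of its partners, which proves (i).

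Added pairs lie within gadgets, and the cut splits at most one gadget. In that gadget, $a_e^i$ and $g_e^i$ precede $b_e^i$ and $h_e^i$. So the pairs $a_e^ig_e^i$ and $b_e^ih_e^i$ are not both cut, which proves (ii).

For (iii), first let $i\in[m]$. The pairs with $\iota(e)\ne i$ lie within distinct blocks, so at most one of them is cut, and its clique vertex is in the prefix. If the single pair with $\iota(e)=i$ is cut, its clique vertex is in the suffix. Hence at most one pair is active. For $i=0$, each pair lies within the segment formed by a vertex $u\in U$ and the early blocks that follow it. At most one such segment is cut, so the active pairs share $u$. The case $i=m+1$ is symmetric.

We deduce that the neighborhoods in $Y$ of the vertices of $X$ are nested. The neighborhood of a vertex of level $i$ is obtained from the set of vertices of $Y$ of level greater than $i$ by some gains or some losses, and by (i) not both. The gains at level $i$ are nested by (ii), and the losses by (iii). So vertices of equal level have nested neighborhoods.

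Now let $x,x'\in X$ have levels $i<i'$, and let $y\in Y$ be adjacent to $x'$. The level of $y$ is at least $i'$, so $y$ is adjacent to $x$ unless $xy$ was removed. In that case $y$ has level $i+1=i'$, so $x'y$ was added, contrary to (i). Hence the neighborhood of $x'$ in $Y$ is contained in that of $x$.

It follows that the bipartite graph between $X$ and $Y$ has nested neighborhoods on both of its sides, for both choices of $X$. Consider finally the neighborhoods in the suffix of the vertices of the prefix. Those of the clique vertices are nested and contain all clique vertices of the suffix. Those of the independent vertices are nested and consist of clique vertices only. Together they form a chain, so the layout has mim-width at most one.
\qed
\end{proof}

\section{Conclusion}

We have shown that leaf powers are as hard to compare as arbitrary graphs, even when their trees are known, and that the same holds for graphs of linear mim-width one. In both cases the graph has symmetries that its representation does not show.

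Some questions remain. The graphs $\Gamma(H)$ contain induced suns and are thus not leaf powers. Is isomorphism polynomial for the graphs that are leaf powers and also have linear mim-width one? The trees $S$ in Lemma~\ref{lem:root} have many branching vertices. Does the problem become polynomial when the number of branching vertices is bounded and their degrees are not? With bounded degrees as well, this follows from the algorithm for chordal graphs of bounded leafage~\cite{ANPZ}. Finally, our encoding of an uncolored graph with $m$ edges has $\Theta(m^2)$ vertices, and it would be interesting to know whether a nearly linear one exists.

\end{document}
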